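\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\kOV}{k\text{-}\mathsf{OV}}
\newcommand{\kXOR}{k\text{-}\mathsf{XOR}}
\newcommand{\kSUM}{k\text{-}\mathsf{SUM}}
\newcommand{\SUB}{\text{-}\mathrm{SUB}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\lceil k/2\rceil}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rsize}{rsize}

\title{Tight Fine-Grained $\AC^0$ Lower Bounds for $\kOV$, $\kXOR$, and $\kSUM$\\ via Planted Witnesses}
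\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $k$-Orthogonal Vectors conjecture for nonuniform $\AC^0$ in logarithmic dimension. For every $k\ge2$ and $\eps>0$ there is a constant $c$ such that $\kOV$ in dimension $c\log n$ needs $n^{k-\eps}$ gates at every fixed depth. This exponent was previously known only in polylogarithmic or larger dimension.

For $\kXOR$ and $\kSUM$ with $k\log(16n/k)$ bits per entry, we prove that depth $d$ needs $n^{\half}/(k\log n)^{O(dk)}$ gates, for all $k\ge2$ of either parity. For fixed $k$, constant-depth circuits with one-sided error attain the exponent $\half$ up to any positive constant. For growing $k=n^{o(1)}$, all three problems need $n^{(1/2-\eps)k}$ gates at every fixed depth and length $O_\eps(k\log n)$. We also prove Lin's Pattern-Uniform LRR conjecture, with a rate independent of the depth.
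\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Can a shallow circuit find $k$ related objects with far fewer gates than a textbook search uses? We study this question for the three relations considered by Lin~\cite{Lin26}.

\begin{definition}[The three target problems]\leavevmode
\begin{enumerate}
\item[(i)] $\kOV_{n,D,k}$ receives $k$ arrays of $n$ vectors from $\bits^D$. It asks for one vector from each array such that the coordinatewise product of the chosen vectors is zero.
\item[(ii)] $\kXOR_{n,m,k}$ receives $n$ elements of $\mathbb F_2^m$. It asks for $k$ distinct positions whose entries sum to zero.
\item[(iii)] $\kSUM_{n,m,k}$ is the same problem over $\mathbb Z_{2^m}$, with entries written in binary.
\end{enumerate}
\end{definition}

\noindent The textbook exponents are $k$ for OV, by exhaustive search, and $\half$ for XOR and SUM, by meeting in the middle. Lin obtained lower bounds $n^{\Omega(k)}$ for large fixed $k$ by projecting colored subgraph isomorphism to each target. Our main contribution is to reach the textbook exponents, still with $O(\log n)$ bits per object. We plant a witness directly in a random target instance and follow it through the circuit. All bounds are unconditional and count gates.

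\subsection{Main results}

Table~\ref{tab:main} compares our bounds with the best earlier ones that we know for arbitrary fixed depth. Our OV bounds hold with or without the promise that the vectors in each array are distinct.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{0.25\textwidth}l>{\raggedright\arraybackslash}p{0.36\textwidth}@{}}
\toprule
Result & Regime & Lower bound & Earlier bound\\
\midrule
Theorem~\ref{thm:ov} & OV, fixed $k\ge2$, $D\ge c(k,\eps)\log n$ & $n^{k-\eps}$ & Same exponent at $D=(\log n)^{O_{d,k,\eps}(1)}$~\cite{Chu26}; $n^{\Omega(k)}$ at $D=O(k\log n)$ for large $k$~\cite{Lin26}\\
\addlinespace
Theorem~\ref{thm:sum} & XOR and SUM, fixed $k\ge2$, $m\ge k\log(16n/k)$ & $n^{\half-o(1)}$ & $n^{\beta(k-1)}$ with $\beta<1/256$, for large $k$, odd for XOR~\cite{Lin26}\\
\addlinespace
Theorems~\ref{thm:sum}, \ref{thm:growing} & All three, growing $k=n^{o(1)}$, length $O_\eps(k\log n)$ & $n^{(1/2-\eps)k}$ & Exponent $O(\sqrt k)$~\cite{Lin26,Chu26}; exponent $\Omega_d(k)$ under a conjecture~\cite{Lin26}\\
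\addlinespace
Corollary~\ref{cor:conj} & Lin's expander patterns, $N\ge k^{O_d(1)}$ & $N^{k/257}$ & Conjectured for $d\ge4$~\cite{Lin26}\\
\bottomrule
\end{tabular}
\caption{Gate lower bounds at every fixed depth $d$, for sufficiently large inputs.}
\label{tab:main}
\end{table}

The first two rows remain valid up to depth $o(\log n/\log\log n)$. For example, $3$-SUM on numbers of $3\log n+O(1)$ bits needs $n^2/(\log n)^{O(d)}$ gates at depth $d$.

Every lower bound also applies to randomized circuits with one-sided error. In that model the exponent $\half$ is exact for fixed $k$ as the constant depth increases (Appendix~\ref{app:upper}). Two gaps remain. Our deterministic upper bound for XOR and SUM has exponent $\half+1+\eps$. For OV with growing $k$ at dimension $O(k\log n)$, we obtain only half the exponent of exhaustive search.

\subsection{Technical Overview}

\paragraph{The planted cube.} Take a random instance and a random witness $(u_1,\dots,u_k)$ with random positions. Inserting any subset of the witness gives a cube of $2^k$ inputs. Usually only the top input is a yes-instance, so the output restricted to the cube is the monomial $z_1\cdots z_k$. On the other hand, if $a$ inserted objects are independent, then a given gate contains their monomial with probability at most about $n^{-a}$ (Lemma~\ref{lem:count}).

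\paragraph{XOR and SUM.} The full monomial first arises as a product of two smaller ones, and one of these has degree at least $\half$. Any $k-1$ members of a random zero-sum tuple are independent. Hence about $n^{\half}$ gates are needed.

\paragraph{From half the witness to all of it.} For OV we must charge the last multiplication itself, although the full witness is correlated. We extrapolate the top value of each gate linearly from the other $2^k-1$ inputs. The extrapolated output is wrong, so some wire has inconsistent extrapolations at its ends. One of these ends must contain the full monomial. For independent $u_i$ and fewer than $n^{k-\eps}$ gates, this rarely happens.

Many inconsistent wires can share an end, so counting them would bound only the number of wires. We instead count a randomly isolated \emph{matching} of inconsistencies. This count is a short combination of products of functions that each ignore some $u_i$ (Lemma~\ref{lem:test}).

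\paragraph{Weak correlation.} For sparse random vectors, a nonnegative test of this form with small mean on independent tuples also has small mean on planted orthogonal tuples (Lemma~\ref{lem:transfer}). To prove this, we make the strength of the correlation a complex variable and interpolate between a small circle and a large one. The matching count and this transfer are the new steps that reach logarithmic dimension.

\subsection{Related work}

\paragraph{Orthogonal Vectors lower bounds.} Kane and Williams~\cite{KW19} proved the OV conjecture for formulas and branching programs, and recorded Paturi's question of whether it holds in $\AC^0$. Choudhury, Limaye, Sreenivasaiah, and Srinivasan~\cite{CLSS26} obtained exponent $k-\eps$ for constant-depth circuits in dimension $n^\eps$, through Amano's hyperclique bound~\cite{Ama10}. They also treated monotone circuits for $k=2$ in logarithmic dimension.

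The closest result is Chukhin's~\cite{Chu26}. He proves $n^{k-\eps}$ gates in polylogarithmic dimension, where the power of $\log n$ depends on the depth. In logarithmic dimension he proves $\Omega(n^2)$ wires for $k=2$ at depth three, a sharper bound than ours for that case. Theorem~\ref{thm:ov} answers Paturi's question in logarithmic dimension, with a dimension that does not depend on the depth.

\paragraph{Growing $k$.} At depth three, Lin~\cite[Thm.~3.8]{Lin26} proves exponent $ck$ for every $c<1/4$. At larger depths his unconditional bounds pass through cliques with at most $k-1$ edges. This limits the exponent to order $\sqrt k$, even with Chukhin's bounds for large cliques.

\paragraph{Origins of the method.} Planting a witness and finding a bottleneck gate is Rossman's method~\cite{Ros08}, extended by Li, Razborov, and Rossman (LRR)~\cite{LRR17}. Chukhin~\cite{Chu26} traces multilinear monomials in this framework, and he uses differences of consecutive gate prefixes to count gates instead of wires. Our selectors and Lemma~\ref{lem:trace} are versions of these two devices. Lemma~\ref{lem:count} is a block form of the influence bounds in~\cite{LMN93,Bop97,Tal17}. Random isolation goes back to Valiant and Vazirani~\cite{VV86}. Lemma~\ref{lem:transfer} uses the inequality of Babai, Nisan, and Szegedy~\cite{BNS92}, and is related in spirit to Razborov's use of polynomial interpolation for disjointness~\cite{Raz03}. The planted zero-sum distribution is standard; see~\cite{ASSVV23}.

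\paragraph{Algorithms.} OV in dimension $c\log n$ can be solved in time $n^{2-1/O(\log c)}$~\cite{AWY15}, so the dependence of $c$ on $\eps$ is expected. Recent algorithms beat the exponent $\half$ for $3$-SUM~\cite{AV26} and for $\kSUM$ with every odd $k$~\cite{CIMY26}. Theorem~\ref{thm:sum} rules out such savings in constant depth.

\section{A Common Planting Framework}

This section contains the three facts about circuits that we need. The first bounds how many derivatives are nonzero. The second traces a monomial backwards from the output. The third builds the test used for OV.

\subsection{Notations and preliminaries}\label{sec:prelim}

\paragraph{Circuit conventions.} We write $\log$ for $\log_2$ and $[r]=\{1,\dots,r\}$. Gates are AND and OR of unbounded fan-in, leaves are literals or constants, and the output is a gate. Size counts gates. We delete repeated wires, so $S$ gates on $b$ input bits have at most $S(S+2b+2)$ wires.

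Let $\size_d(F)$ be the least size of a circuit of depth at most $d$ for $F$. Let $\rsize_d(F)$ be the least $S$ for which there is a distribution over circuits of size at most $S$ and depth at most $d$ that never accepts a no-instance and accepts each yes-instance with probability at least $1/2$. Clearly $\rsize_d\le\size_d$.

\paragraph{Target conventions.} Substituting literals and constants at the leaves increases neither size nor depth. Lower bounds therefore pass to longer representations: append zero coordinates for OV and XOR, and multiply by a power of two for SUM.

We prove the OV bounds with repetitions allowed. As in~\cite[Sec.~2.3]{Lin26}, two extra blocks of $\lceil\log n\rceil$ coordinates enforce distinctness. The first array writes each vector's position in the first block, the other arrays write it in the second, and all remaining new entries are zero. Orthogonality is unchanged.

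\paragraph{Selectors.} Let $f$ be a gate with inputs $g_1,\dots,g_w$. If $f$ is an OR, put $f^*=f$ and $g_j^*=g_j$. If it is an AND, put $f^*=1-f$ and $g_j^*=1-g_j$. The \emph{selector} $s_{f,j}$ indicates that $j$ is the first index with $g_j^*=1$. Thus
\begin{equation}\label{eq:selector}
s_{f,j}=g_j^*\Bigl(1-\sum_{i<j}s_{f,i}\Bigr),\qquad f^*=\sum_{j}s_{f,j}.
\end{equation}
There is one selector per wire. We call $g_1^*\vee\dots\vee g_j^*$ a \emph{prefix} of $f$.

\paragraph{Cited bounds.} A $\pi$-random restriction leaves each variable free with probability $\pi$ and otherwise gives it a uniform value, independently for all variables. For independent finite random variables $u_1,\dots,u_k$, a \emph{cylinder product} is a function $\prod_{i=1}^k\varphi_i$, where $\varphi_i$ is complex valued, has modulus at most $1$, and does not depend on $u_i$.

\begin{itemize}
\item \emph{Switching lemma}~\cite{Has86}, \cite[Sec.~4.4]{OD14}. After a $\pi$-random restriction, a DNF of width $w$ has decision-tree depth at least $t$ with probability at most $(5\pi w)^t$.
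\item \emph{Cube inequality}~\cite{BNS92}. For a cylinder product $\Phi$ and any complex function $F$, applying Cauchy--Schwarz $k$ times gives
\begin{equation}\label{eq:cube}
|\E[\Phi F]|^{2^k}\le\E\prod_{\omega\in\bits^k}F^{[\omega]}(u_1^{\omega_1},\dots,u_k^{\omega_k}).
\end{equation}
Here $u^0,u^1$ are independent copies of $u$, and $F^{[\omega]}$ is $F$ or its conjugate according to the parity of $\sum_i\omega_i$.
\item \emph{Hadamard's three-circles theorem.} Let $0<r<1<R$. If a polynomial $G$ has modulus at most $M_r$ on $|\lambda|=r$ and at most $M_R$ on $|\lambda|=R$, then $|G(1)|\le M_r^{1-\theta}M_R^{\theta}$, where $\theta=\log(1/r)/\log(R/r)$.
\end{itemize}

\subsection{Counting derivatives}

Partition the input bits into $M$ blocks. Let $X$ and $Y$ be independent samples from any distribution with independent blocks. For $J\subseteq[M]$, let $X[J]$ agree with $Y$ on the blocks in $J$ and with $X$ elsewhere. For a function $h$ of the input, put
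\[
\nabla_Ih=\sum_{J\subseteq I}(-1)^{|I\setminus J|}h(X[J]).
\]

\begin{lemma}[Few nonzero derivatives]\label{lem:count}
Consider a circuit of depth at most $d$ with at most $S$ gates and at most $H$ wires, where $H\ge2$. Let $1\le a\le M$, and let $t$ be an integer with $2^t\ge M^aH^2$. Summing over all selectors $s$,
\[
\sum_{|I|=a}\sum_s\Pr[\nabla_Is\ne0]\le S\,(10t)^{(d+2)a}.
\]
\end{lemma}

\begin{proof}
Draw independent samples $Z^0,Z^1$ and a uniform $y\in\bits^M$. Take block $i$ of $X$ from $Z^{y_i}$ and block $i$ of $Y$ from $Z^{1-y_i}$. This gives $(X,Y)$ the required law. Condition on $Z^0,Z^1$. Every input bit is now a constant or a literal in $y$, and $X[J]$ corresponds to flipping $y$ on $J$.

Independently of $y$, put each index in a set $U$ with probability $\pi=(10t)^{-d}$. Fixing $y$ outside $U$ is a $\pi$-random restriction, which we generate in $d$ rounds of rate $1/(10t)$. Suppose that before round $i$ all gates of height less than $i$ have decision trees of depth at most $t$. Each prefix of a gate of height $i$ is then a DNF of width $t$. After round $i$ it has a decision tree of depth at most $t$, except with probability $2^{-t}$. A gate equals its last prefix or the complement of that prefix. Hence, except with probability $H2^{-t}$, all prefixes end with decision trees of depth at most $t$.

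Suppose they do, and fix a gate. Binary search over its prefixes finds which selector, if any, equals $1$. It evaluates at most $\lceil\log(H+1)\rceil\le t$ prefixes, so it is a decision tree of depth at most $t^2$. Each selector is a sum of leaf indicators, and different selectors use different leaves.

For $I\subseteq U$, the indicator of a leaf has $\nabla_I\ne0$ only if its path queries every index in $I$ and agrees with $y$ outside $I$. Such a pair of a leaf and a set $I$ is determined by $a$ positions along the path, together with one bit per position saying whether the path follows $y$ there. So the gate contributes at most $(2t^2)^a$ pairs $(I,s)$ with $I\subseteq U$, $|I|=a$, and $\nabla_Is\ne0$.

If the restriction fails, there are at most $M^aH$ such pairs in total. Their expected number is therefore at most $S(2t^2)^a+M^aH^22^{-t}\le S(10t)^{2a}$. Since $U$ is independent of $y$, this expectation equals $\pi^a$ times the sum in the statement.
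\end{proof}

In our applications $n\ge2$, $S\le n^{2k}$, $a\le k$, and there are at most $n^6$ input bits. We can then take $10t\le C_0k\log n$ for a universal constant $C_0\ge8$, which gives
\begin{equation}\label{eq:count}
\sum_{|I|=a}\sum_s\Pr[\nabla_Is\ne0]\le SW^a,\qquad W:=(C_0k\log n)^{d+2}.
\end{equation}

\subsection{Planted cubes}

A \emph{planted cube} consists of a background input $X$, an ordered list of $k\ge2$ distinct block positions, and planted values $u_1,\dots,u_k$. For $A\subseteq[k]$, the input $X^A$ is obtained by writing $u_i$ in the $i$th position for each $i\in A$. On the cube, a function $h$ is a multilinear polynomial in the variables $z_i=\mathbf 1[i\in A]$. Its coefficient of $\prod_{i\in A}z_i$ is
\[
\partial_Ah=\sum_{B\subseteq A}(-1)^{|A\setminus B|}h(X^B).
\]

The cube is \emph{isolating} if $X^{[k]}$ is its only yes-instance. It is \emph{critical} for a circuit if $X^{[k]}$ is the only input in it that the circuit accepts. The output then has $\partial_{[k]}=1$. We will use the following consequence of averaging. If a random cube is isolating with probability at least $3/4$ and $\rsize_d\le S$, then it is critical with probability at least $1/4$ for some circuit of size at most $S$ and depth at most $d$.

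Fix a circuit. Call a nonempty set $A\subseteq[k]$ \emph{active} if $\partial_As\ne0$ for some selector $s$.

\begin{lemma}[Tracing a monomial]\label{lem:trace}
In a critical cube, $[k]$ is active. In any cube, an active set $A$ with $|A|\ge2$ is a union of proper subsets $B,B'$ such that $B$ is active and $B'$ is active or a singleton.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:selector} at the output gate. For the second, order the selectors by a topological order of the gates and then by $j$. Take the first $s_{f,j}$ with $\partial_As_{f,j}\ne0$. Multiplying monomials on the cube takes the union of their index sets. By \eqref{eq:selector}, $A=B\cup B'$, where $B$ indexes a monomial of $1-\sum_{i<j}s_{f,i}$ and $B'$ indexes a monomial of $g_j^*$.

A nonconstant monomial of either factor occurs in an earlier selector, unless $g_j$ is a leaf and the monomial is a single variable of $g_j^*$. Thus neither $B$ nor $B'$ equals $A$. Both are therefore nonempty, and they have the stated form.
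\end{proof}

\subsection{A test for critical cubes}

A function of $u_1,\dots,u_k$ has \emph{cylinder weight} at most $w$ if it is a linear combination of cylinder products whose coefficients have moduli summing to at most $w$.

\begin{lemma}[The matching test]\label{lem:test}
Fix a circuit with at most $H$ wires, where $H\ge2$. Let $Z$ count its selectors with $\partial_{[k]}s\ne0$. There is a real function $\Psi$ of the planted cube such that
\begin{enumerate}
\item[(i)] $0\le\Psi\le\min\{3Z,2H\}$;
\item[(ii)] $\Psi\ge1/(16\lceil\log(16H)\rceil)$ on every critical cube;
\item[(iii)] for a fixed background and fixed positions, $\Psi$ has cylinder weight at most $8H$ as a function of $u_1,\dots,u_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Boolean function $h$, define its \emph{extrapolation}
\[
\widetilde h:=h(X^{[k]})-\partial_{[k]}h=\sum_{A\subsetneq[k]}(-1)^{k-|A|+1}h(X^A).
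\]
It is an integer of modulus less than $2^k$. It is linear in $h$, and $\widetilde1=1$.

\emph{The conflict graph.} Create a vertex for each selector, and vertices $g$ and $1-g$ for each gate or leaf $g$. For each wire $(f,j)$ add the two edges
\[
\{g_j^*,\,1-f^*\}\qquad\text{and}\qquad\{s_{f,j},\,1-g_j^*\}.
\]
This graph depends only on the circuit and has at most $2H$ edges. The two ends of each edge have product identically zero. Call an edge \emph{live} if both ends have nonzero extrapolation. Call a vertex $h$ \emph{exceptional} if $\partial_{[k]}h\ne0$.

Every live edge has an exceptional end, since otherwise both ends would equal $1$ at $X^{[k]}$. A leaf is never exceptional, because it reads at most one block and $k\ge2$. By \eqref{eq:selector}, an exceptional gate has an exceptional selector. So there are at most $3Z$ exceptional vertices, and every matching of live edges has at most $3Z$ edges.

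\emph{A critical cube has a live edge.} Suppose no edge is live. We show by induction that $\widetilde f=f(X^{[k]})$ for every gate $f$. This equality holds for leaves; assume it for the inputs of $f$.

If some $g_j^*(X^{[k]})=1$, then the first edge of wire $(f,j)$ forces $1-\widetilde{f^*}=0$. If every $g_j^*(X^{[k]})=0$, then the second edges force $\widetilde{s_{f,j}}=0$ for all $j$, and \eqref{eq:selector} gives $\widetilde{f^*}=0$. In both cases the extrapolation is correct. The output thus has $\partial_{[k]}=0$, so the cube is not critical.

\emph{The test.} Put $L=\lceil\log(16H)\rceil$. Choose $\ell\in[L]$ uniformly, and sample every edge of the graph independently with probability $2^{-\ell}$. Count the sampled live edges that meet no other sampled live edge. Let $\Psi$ be the expected count over this sampling. The counted edges form a matching, which proves (i).

For (ii), let $\Delta\in[2H]$ be the maximum degree in the graph of live edges. Some $\ell\in[L]$ satisfies $4\Delta\le2^\ell<8\Delta$. For that $\ell$, each live edge is counted with probability at least $2^{-\ell}(1-2\Delta2^{-\ell})\ge1/(16\Delta)$. There are at least $\Delta$ live edges, which proves (ii).

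For (iii), fix the sample and a sampled edge $\{h,h'\}$. Let $N$ be the set of far ends of the other sampled edges at $h$ or $h'$. The indicator that this edge is counted is
\[
\bigl(1-\mathbf 1[\widetilde h=0]\bigr)\bigl(1-\mathbf 1[\widetilde{h'}=0]\bigr)\,\mathbf 1[\widetilde g=0\text{ for all }g\in N].
\]
This is a signed sum of four indicators of the form $\mathbf 1[\widetilde g=0\text{ for all }g\in N']$. With $\zeta=e^{2\pi\mathrm i/2^k}$, each of these equals the average of $\zeta^{\sum_g\alpha_g\widetilde g}$ over $\alpha\in(\mathbb Z_{2^k})^{N'}$. By the formula for $\widetilde g$, that power of $\zeta$ is a product, over $A\subsetneq[k]$, of unimodular functions of $(u_i)_{i\in A}$. It is therefore a cylinder product. Summing over at most $2H$ edges and averaging over the sample proves (iii).
\end{proof}

\section{Lower Bounds}

Each application specifies a random cube, checks that it is usually isolating, and compares the cube with the independent resampling in \eqref{eq:count}.

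\subsection{Fixed $k$: Orthogonal Vectors in logarithmic dimension}

\begin{theorem}[The $\kOV$ conjecture in $\AC^0$]\label{thm:ov}
For every $k\ge2$ and $0<\eps<1$ there are constants $c\le(2/\eps)^{O_k(1/\eps)}$ and $n_0$ such that
\[
\rsize_d(\kOV_{n,D,k})\ge n^{k-\eps}
\]
whenever $n\ge n_0$, $D\ge c\log n$, and $d\le\eps\log n/(4k\log\log n)$.
\end{theorem}

In particular, every dimension $D=\omega(\log n)$ needs $n^{k-o(1)}$ gates at every fixed depth.

\paragraph{The planted distribution.} For $0<p\le1/2$, let $\mu$ be the law of $u=(u_1,\dots,u_k)\in(\bits^D)^k$ whose entries are independent and equal to $1$ with probability $p$. Put $\rho=p/(1-p)$, $\chi(1)=1$, and $\chi(0)=-\rho$. On one such entry,
\begin{equation}\label{eq:moments}
|\chi|\le1,\qquad\E\chi=0,\qquad\E\chi^2=\rho,\qquad|\E\chi^a|\le\rho\quad(a\ge1).
\end{equation}
For $t\in[D]$ and $\lambda\in\mathbb C$, define
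\[
\chi_t=\prod_{i=1}^k\chi(u_i(t)),\qquad L_\lambda=\prod_{t=1}^D(1-\lambda\chi_t).
\]
The function $L_1$ is nonnegative and has mean $1$ under $\mu$. Let $\nu$ be the distribution with density $L_1$ relative to $\mu$. An all-ones coordinate makes $L_1$ vanish, so $\nu$ is supported on orthogonal tuples. Averaging $L_1$ over any one vector gives $1$, so any $k-1$ vectors have the same joint law under $\nu$ and $\mu$.

\begin{lemma}[From independent to orthogonal tuples]\label{lem:transfer}
Let $k\ge2$, $0<\delta<1$, and $n\ge3$. Set
\[
q=\lceil16k/\delta\rceil,\quad r=\frac1{2q},\quad R=r^{1-32k/\delta},\quad p=\tfrac12(1+R)^{-2^k},\quad D=\lceil(k+1)p^{-k}\ln n\rceil.
\]
Let $\xi$ be a finite random variable independent of $u$. Suppose that, for each $\xi$, the function $\Psi(\xi,\cdot)$ takes values in $[0,n^{3k}]$ and has cylinder weight at most $n^{3k}$. If $\E_{\xi,\mu}\Psi\le n^{-\delta}$, then $\E_{\xi,\nu}\Psi\le n^{-\delta/4}$.
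\end{lemma}

\begin{proof}
The polynomial $G(\lambda)=\E_{\xi,\mu}[\Psi L_\lambda]$ satisfies $G(1)=\E_{\xi,\nu}\Psi$. We bound it on two circles. Since $p\le1/(2k)$, we have $(1-p)^k\ge1/2$, and hence
\begin{equation}\label{eq:budget}
D\rho^k\le2\bigl((k+1)\ln n+1\bigr)\le4k\ln n,\qquad\rho\le(1+R)^{-2^k}.
\end{equation}

\emph{The small circle.} Let $|\lambda|=r$. From $|1-\lambda\chi_t|^2=1-2\chi_t\operatorname{Re}\lambda+r^2\chi_t^2$ we get $|1-\lambda\chi_t|^q\le e^y$, where
\[
y=-q\chi_t\operatorname{Re}\lambda+\tfrac12qr^2\chi_t^2,\qquad|y|\le\tfrac58|\chi_t|.
\]
Use $e^y\le1+y+y^2$, $\E\chi_t=0$, and $\E\chi_t^2=\rho^k$. This gives $\E|1-\lambda\chi_t|^q\le1+\rho^k$. By independence of the coordinates and \eqref{eq:budget}, $\|L_\lambda\|_q\le n^{4k/q}\le n^{\delta/4}$. Also, since $q\ge32$,
\[
\|\Psi\|_{q/(q-1)}\le n^{3k/q}(\E\Psi)^{1-1/q}\le n^{3\delta/16-31\delta/32}\le n^{-3\delta/4}.
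\]
H\"older's inequality gives $|G(\lambda)|\le n^{-\delta/2}$.

\emph{The large circle.} Let $|\lambda|=R$, and apply \eqref{eq:cube} with $F=L_\lambda$. The right side factors over the $D$ coordinates. Expanding the product for one coordinate gives one term for each $T\subseteq\bits^k$. The empty set contributes $1$. Any other term has modulus
\[
R^{|T|}\prod_{i=1}^k\bigl|\E\chi^{a_{i,0}}\bigr|\,\bigl|\E\chi^{a_{i,1}}\bigr|,\qquad a_{i,b}=|\{\omega\in T:\omega_i=b\}|.
\]
If $|T|=1$, this is zero. If $|T|\ge2$, then each $i$ has at least one positive exponent, and some $i$ has two. By \eqref{eq:moments} the term is then at most $R^{|T|}\rho^{k+1}$. So one coordinate contributes a factor of modulus at most
\[
1+(1+R)^{2^k}\rho^{k+1}\le1+\rho^k.
\]
Every cylinder product $\Phi$ thus satisfies $|\E_\mu[\Phi L_\lambda]|\le\exp(D\rho^k/2^k)\le n^k$. The bound on the cylinder weight gives $|G(\lambda)|\le n^{4k}$.

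\emph{Interpolation.} Our radii give $\theta=\log(1/r)/\log(R/r)=\delta/(32k)$. By the three-circles theorem,
\[
G(1)\le n^{-(1-\theta)\delta/2+4k\theta}\le n^{-\delta/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Take $p$ and $D$ from Lemma~\ref{lem:transfer} with $\delta=\eps/2$. Then $D+2\lceil\log n\rceil\le c\log n$ for a constant $c$ of the stated order. By Section~\ref{sec:prelim}, it suffices to treat this $D$ with repetitions allowed.

The blocks are the $kn$ vectors. Give the background $X$ independent entries equal to $1$ with probability $p$. Choose one uniform position in each array, and draw $u$ from $\nu$. The top input is a yes-instance. Every other $X^A$ has the same law as $X$, so it is a yes-instance with probability at most $n^k(1-p^k)^D\le1/n$. For large $n$, the cube is isolating with probability at least $3/4$.

Suppose $\rsize_d<n^{k-\eps}$. Fix a circuit with $S<n^{k-\eps}$ gates for which the cube is critical with probability at least $1/4$. For large $n$ it has at most $H=4n^{2k}$ wires, and $8H\le n^{3k}$. Let $\Psi$ be its test from Lemma~\ref{lem:test}, and let $\xi$ consist of the background and the positions. Part (ii) of that lemma gives
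\begin{equation}\label{eq:large}
\E_{\xi,\nu}\Psi\ge\frac1{64\lceil\log(16H)\rceil}=\Omega_k(1/\log n).
\end{equation}

Now draw $u$ from $\mu$ instead. Then $\partial_{[k]}s$ has the law of $\nabla_Is$, where $I$ is uniform among the $n^k$ sets with one block in each array. The bound on $d$ gives $W^k\le n^{\eps/4+o(1)}$. By part (i) and \eqref{eq:count}, for large $n$,
\[
\E_{\xi,\mu}\Psi\le3\,\E Z\le3SW^k/n^k\le n^{-\eps/2}.
\]
Parts (i) and (iii) supply the other hypotheses of Lemma~\ref{lem:transfer}. It yields $\E_{\xi,\nu}\Psi\le n^{-\eps/8}$, contradicting \eqref{eq:large} for large $n$.
\end{proof}

\subsection{Every $k$: XOR and SUM}

Here the proper subsets of the witness already give the full exponent, so no transfer lemma is needed.

\begin{theorem}[The meet-in-the-middle exponent]\label{thm:sum}
Let $Q$ be $\kXOR_{n,m,k}$ or $\kSUM_{n,m,k}$, where $n\ge k\ge2$ and $m\ge k\log(16n/k)$. For every $d\ge1$,
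\[
\rsize_d(Q)\ge\left(\frac{n}{(C_0k\log n)^{d+3}}\right)^{\half}.
\]
\end{theorem}

\begin{proof}
We may take $m=\lceil k\log(16n/k)\rceil$ and assume $S:=\rsize_d(Q)\le n^k$. Since $8kW\le(C_0k\log n)^{d+3}$, it suffices to prove $S\ge(n/(8kW))^{\half}$. This is trivial unless $kW\le n/2$, which we now assume.

The blocks are the $n$ entries. Choose a uniform background, a uniform ordered list of $k$ distinct positions, and a uniform tuple $u$ with sum zero. Any $k-1$ of the $u_i$ are independent and uniform, so each $X^A$ with $A\ne[k]$ is uniform. The cube fails to be isolating with probability at most
\[
2^k\binom nk2^{-m}\le(2e/16)^k\le1/4.
\]
Fix a circuit of size at most $S$ for which the cube is critical with probability at least $1/4$.

In a critical cube, Lemma~\ref{lem:trace} writes $[k]=B\cup B'$ with both sets proper. Some active set then has size between $\half$ and $k-1$. For $k\ge3$ take the larger of the two sets, which is not a singleton. For $k=2$ take $B$.

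If $|A|=a<k$, then $\partial_As$ has the law of $\nabla_Is$ for a uniform set $I$ of $a$ blocks. By \eqref{eq:count}, $A$ is active with probability at most $SW^a/\binom na$. Hence
\[
\frac14\le S\sum_{a=\half}^{k-1}\frac{\binom ka}{\binom na}W^a\le S\sum_{a\ge\half}\Bigl(\frac{kW}n\Bigr)^a\le2S\Bigl(\frac{kW}n\Bigr)^{\half}.\qedhere
\]
\end{proof}

For fixed $d$ and $k=n^{o(1)}$, the bound is $n^{(1-o(1))\half}$.

\subsection{Growing $k$: Orthogonal Vectors at every fixed depth}

The dimension in Theorem~\ref{thm:ov} increases very quickly with $k$. To keep it linear in $k$, we use a witness whose subsets of size at most $(1-\eps)k$ are only approximately independent.

\begin{theorem}[OV uniformly in $k$]\label{thm:growing}
For every $0<\eps<1/2$ there are constants $c_\eps$ and $n_\eps$ such that
\[
\rsize_d(\kOV_{n,D,k})\ge n^{(1/2-\eps)k}
\]
whenever $n\ge n_\eps$, $k\ge2$, $D\ge c_\eps k\log n$, and $(C_0k\log n)^{d+2}\le n^{\eps/4}$.
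\end{theorem}

\begin{proof}
Put $\tau=(\eps/128)^{1/\eps}\le1/2$ and $p=\tau^{1/k}$. It suffices to treat $D=\lceil(3k/\tau)\ln n\rceil$ with repetitions allowed; note that $D\tau\le4k\ln n$. Choose the background and positions as in Theorem~\ref{thm:ov}, with this $p$. Let $\mu$ again be the product law of $u$. Draw $u$ from the law $\nu'$ obtained by conditioning $\mu$ on orthogonality. The coordinates remain independent.

\emph{Isolation.} Consider a tuple consisting of $k-j$ planted vectors and $j\ge1$ background vectors. A given coordinate is all ones with probability
\[
\frac{p^{k-j}-\tau}{1-\tau}\,p^j=\tau\,\frac{1-\tau^{j/k}}{1-\tau}\ge\frac{\tau j}k,
\]
by concavity of $x\mapsto1-\tau^x$. The tuple is therefore orthogonal with probability at most $n^{-3j}$. A witness in any $X^A$ with $A\ne[k]$ is a tuple of this kind. So isolation fails with probability at most $\sum_{j\ge1}\binom kjn^{-2j}\le e^{1/n}-1\le1/4$.

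Suppose the theorem fails. Fix a circuit with $S<n^{(1/2-\eps)k}$ gates for which the cube is critical with probability at least $1/4$.

\emph{An active set of intermediate size.} Put $b=\lfloor(1-\eps)k\rfloor\ge1$. In a critical cube, choose a smallest active set $A$ with $|A|>\lfloor b/2\rfloor$. If $|A|\ge2$, split it by Lemma~\ref{lem:trace}. Minimality gives $1\le|B|\le\lfloor b/2\rfloor$, and then also $|B'|\le\lfloor b/2\rfloor$. Thus $|A|\le b$, which also holds when $|A|=1$. We obtain
\begin{equation}\label{eq:window}
(1-\eps)k/2<|A|\le(1-\eps)k.
\end{equation}

\emph{Such sets are rarely active.} Fix $A$ satisfying \eqref{eq:window}, and put $a=|A|$. If $u$ is drawn from $\mu$, then \eqref{eq:count} and $W\le n^{\eps/4}$ show that $A$ is active with probability at most $S(W/n)^a\le n^{-3\eps k/8}$.

This event depends on $u$ only through $(u_i)_{i\in A}$. On one coordinate, the density of this marginal under $\nu'$ relative to $\mu$ is
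\[
\frac{1-p^{k-a}\,\mathbf 1[\text{all $a$ entries are }1]}{1-\tau}.
\]
Its mean is $1$, and its variance is at most $4p^{2(k-a)}p^a\le4\tau^{1+\eps}$. The density on all $D$ coordinates thus has second moment at most $\exp(4D\tau^{1+\eps})\le n^{\eps k/8}$. By Cauchy--Schwarz, $A$ is active under $\nu'$ with probability at most $n^{-\eps k/8}$.

A union bound gives $1/4\le(2n^{-\eps/8})^k$, which is false for $n\ge n_\eps$.
\end{proof}

\subsection{The Pattern-Uniform LRR conjecture}

The same two lemmas, \ref{lem:count} and \ref{lem:trace}, also settle the source problem left open in~\cite{Lin26}.

Let $P=(V,E)$ be a simple graph with no isolated vertices. The function $P\SUB_N$ has a bit $X_{f,x,y}$ for every edge $f=(v,w)$ and all $x,y\in[N]$. It accepts if there is a \emph{copy} of $P$, meaning a map $\phi:V\to[N]$ with $X_{f,\phi(v),\phi(w)}=1$ for every edge $f=(v,w)$.

For $A\subseteq E$, let $V(A)$ be its set of endpoints. A \emph{union sequence} is a list of edge sets ending in $E$, in which each set is a singleton or a union of two earlier sets. We need one property of the colored LRR parameter $\kappa(P)$~\cite[Def.~2.12 and Cor.~4.2]{LRR17}. There is a weighting $\beta:E\to[0,2]$ such that the function
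\[
\Delta(A):=|V(A)|-\sum_{f\in A}\beta(f)
\]
is nonnegative, vanishes at $E$, and is at least $\kappa(P)$ on some member of every union sequence.

\begin{theorem}[A uniform LRR bound]\label{thm:lrr}
There is a universal constant $C$ such that, if $P$ has $\ell$ edges and $\kappa(P)>2$, then for all $d\ge1$ and $N\ge2$,
\[
\rsize_d(P\SUB_N)\ge\frac{N^{\kappa(P)}}{(C\ell\log N)^{(d+4)\ell}}.
\]
\end{theorem}

\begin{proof}
Since $\kappa(P)\le|V|\le2\ell$, we may assume $N\ge\ell$ and $S:=\rsize_d(P\SUB_N)\le N^{2\ell}$. The blocks are single bits, and \eqref{eq:count} applies with $W=(C_0\ell\log N)^{d+2}$.

Put $K=(16|V|)^2$. In the background, set each bit belonging to $f$ to $1$ independently with probability $N^{-\beta(f)}/K$. Choose $\phi$ uniformly, and plant ones in its $\ell$ bits. The cube is indexed by subsets of $E$. It is isolating if those bits are zero in the background and the top input has no copy other than $\phi$.

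The first condition fails with probability at most $\ell/K\le1/8$. For the second, consider the at most $N^{|U|}$ maps that differ from $\phi$ exactly on a nonempty set $U\subseteq V$. Such a map needs background ones on all edges meeting $U$. There are at least $|U|/2$ of these edges. Their total weight is at least $|U|$, because $\Delta(E)=0$ and $\Delta$ is nonnegative on the set of remaining edges. So the second condition fails with probability at most
\[
\sum_{U\ne\varnothing}K^{-|U|/2}\le e^{1/16}-1\le1/8.
\]
Fix a circuit of size at most $S$ for which the cube is critical with probability at least $1/4$.

In a critical cube, repeated use of Lemma~\ref{lem:trace} gives a union sequence of singletons and active sets. A singleton has $\Delta\le2$. Hence some active set has $\Delta\ge\kappa(P)$.

For fixed $A$, the set $I$ of bits planted for $A$ is uniform among $N^{|V(A)|}$ possibilities. When the independent sample $Y$ is all ones on $I$, we have $\nabla_Is=\partial_As$. That event has probability $K^{-|A|}N^{-\sum_{f\in A}\beta(f)}$ and is independent of the background. By \eqref{eq:count}, $A$ is active with probability at most $S(WK)^{|A|}N^{-\Delta(A)}$. Summing over $A$ gives
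\[
1/4\le S(2WK)^\ell N^{-\kappa(P)}.
\]
The theorem follows because $K\le(32\ell)^2$.
\end{proof}

For $k\ge k_0\ge600$, Lin's padded expander $P_k^{\mathrm{exp}}$ has $k-1$ edges, no isolated vertices, and $\kappa(P_k^{\mathrm{exp}})\ge(k-1)/128$~\cite[Secs.~3.1--3.2]{Lin26}. The next statement is his Conjecture~3.11, in its stronger form with a universal rate.

\begin{corollary}[Pattern-Uniform LRR]\label{cor:conj}
For every $d$ there is $c_d'>0$ such that $\size_d(P_k^{\mathrm{exp}}\SUB_N)\ge N^{k/257}$ for all $k\ge k_0$ and $N\ge k^{c_d'}$.
\end{corollary}

\begin{proof}
For large enough $c_d'$, the hypotheses imply $(Ck\log N)^{d+4}\le N^{1/256}$. Theorem~\ref{thm:lrr} then gives $N^{(k-1)/256}\ge N^{k/257}$.
\end{proof}

\section{Acknowledgment and AI Disclosure}

The problems and the conjecture studied here are taken from Lin's paper~\cite{Lin26}. This paper was written by an AI system and has not been refereed.

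\begin{thebibliography}{ASSVV23}\small
\bibitem[Ama10]{Ama10} K. Amano. $k$-Subgraph isomorphism on $\AC^0$ circuits. \emph{Computational Complexity} 19(2), 2010.
\bibitem[ASSVV23]{ASSVV23} S. Agrawal, S. Saha, N. I. Schwartzbach, A. Vanukuri, and P. N. Vasudevan. $k$-SUM in the sparse regime. arXiv:2304.01787, 2023.
\bibitem[AV26]{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem[AWY15]{AWY15} A. Abboud, R. Williams, and H. Yu. More applications of the polynomial method to algorithm design. \emph{SODA}, 2015.
\bibitem[BNS92]{BNS92} L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. System Sci.} 45(2), 1992.
\bibitem[Bop97]{Bop97} R. B. Boppana. The average sensitivity of bounded-depth circuits. \emph{Inform. Process. Lett.} 63(5), 1997.
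\bibitem[Chu26]{Chu26} N. Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.
\bibitem[CIMY26]{CIMY26} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem[CLSS26]{CLSS26} T. Choudhury, N. Limaye, K. Sreenivasaiah, and S. Srinivasan. New and improved concrete lower bounds for Orthogonal Vectors. arXiv:2607.23799, 2026.
\bibitem[H{\aa}s86]{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem[KW19]{KW19} D. M. Kane and R. R. Williams. The Orthogonal Vectors conjecture for branching programs and formulas. \emph{ITCS}, 2019.
\bibitem[Lin26]{Lin26} H. Lin. Fine-grained $\AC^0$ lower bounds for $k$-OV, $k$-XOR, and $k$-SUM via colored subgraph isomorphism. arXiv:2608.08578; ECCC TR26-139, 2026.
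\bibitem[LMN93]{LMN93} N. Linial, Y. Mansour, and N. Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM} 40(3), 1993.
\bibitem[LRR17]{LRR17} Y. Li, A. Razborov, and B. Rossman. On the $\AC^0$ complexity of subgraph isomorphism. \emph{SIAM J. Comput.} 46(3), 2017.
\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Raz03]{Raz03} A. A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics} 67(1), 2003.
\bibitem[Ros08]{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique. \emph{STOC}, 2008.
\bibitem[Ros19]{Ros19} G. Rosenthal. Beating treewidth for average-case subgraph isomorphism. arXiv:1902.06380, 2019.
\bibitem[Tal17]{Tal17} A. Tal. Tight bounds on the Fourier spectrum of $\AC^0$. \emph{CCC}, 2017.
\bibitem[VV86]{VV86} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
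\end{thebibliography}

\appendix
\section{Upper Bounds and Comparison with Lower Bounds}\label{app:upper}

\paragraph{OV.} Exhaustive search is a depth-three circuit with $1+n^k(D+1)$ gates. The exponent in Theorem~\ref{thm:ov} therefore cannot exceed $k$.

\paragraph{XOR and SUM.} We implement meeting in the middle with a tree of hash tables. Rosenthal~\cite[Sec.~6]{Ros19} uses related hashing in $\AC^0$ for subgraph isomorphism.

\begin{proposition}\label{prop:upper}
Fix $k\ge2$ and $\eps>0$, and let $Q$ be $\kXOR_{n,m,k}$ or $\kSUM_{n,m,k}$ with $m=O(\log n)$. There is a constant $d$ such that, for large $n$,
\[
\rsize_d(Q)\le n^{\half+\eps}\qquad\text{and}\qquad\size_{d+1}(Q)\le n^{\half+1+\eps}.
\]
\end{proposition}

\begin{proof}
Color the positions red or blue at random. A fixed witness has exactly $\half$ red positions with probability at least $2^{-k}$. Form one list of \emph{keys} from all sums of $\half$ red entries at distinct positions. Form another from all negated sums of $\lfloor k/2\rfloor$ blue entries at distinct positions. Each key takes $m^{O(1)}$ gates and constant depth. A key common to both lists certifies a witness.

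Let $B$ be a power of two with $n^{\eps/5}\le B<2n^{\eps/5}$. Let $L$ be least with $B^L\ge n^{\half}$, so $L$ is bounded by a constant. Place each list on the leaves of a complete $B$-ary tree of height $L$, leaving spare leaves empty.

Hash all keys by one random $\mathbb F_2$-linear map to $(L+1)\log B$ bits. Each hash bit is a parity of $O(\log n)$ bits, which has constant-depth circuits of size $n^{o(1)}$. Write $h_i(x)$ for the first $i+1$ base-$B$ digits of the hash of $x$.

A node at height $i$ holds $B^{i+1}$ cells, indexed by strings of $i+1$ digits. Each cell is empty or stores one key with its hash. A leaf stores its key $x$ in cell $h_0(x)$. At height $i\ge1$, cell $y$ inspects, in each child, the cell indexed by the first $i$ digits of $y$. It copies the first inspected key $x$ with $h_i(x)=y$, if there is one. The circuit accepts if corresponding cells at the two roots store the same key.

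Each level has $B^{L+1}$ cells per tree, and each cell takes $Bn^{o(1)}$ gates and constant depth. Moving negations to the leaves at most doubles the size. The total size is at most $n^{\half+3\eps/5+o(1)}$, and no no-instance is accepted.

Fix a common key $x$ and a leaf holding it in each tree. The key is lost at its ancestor of height $i$ only if another key $x'\ne x$ below that ancestor has $h_i(x')=h_i(x)$. This has probability at most $B^i/B^{i+1}=1/B$. Hence $x$ reaches both roots with probability at least $1-2L/B=1-o(1)$.

An OR of $O(2^k)$ independent copies accepts each yes-instance with probability at least $1/2$. An OR of $nm+1$ copies of that circuit fails on each yes-instance with probability at most $2^{-nm-1}$. Some fixed choice of the copies is therefore correct on all inputs.
\end{proof}

\paragraph{Comparison.} Fix $k\ge2$ and let $k\log(16n/k)\le m=O(\log n)$. By Theorem~\ref{thm:sum} and Proposition~\ref{prop:upper}, the infimum of the exponents achievable in constant depth for XOR or SUM is exactly $\half$ with one-sided error. Without error it lies between $\half$ and $\half+1$.

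\end{document}
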